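\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}
\title{Serrin--Zou type results for quasilinear elliptic equations with nonlocal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive weak solutions of the quasilinear Choquard equation
$$
-\Delta_m u=(K\ast u^p)u^{p-1},\qquad m>1,\ p>0,
$$
for a class of radial kernels that contains $K(x)=|x|^{-\beta}$, $0<\beta<N$. We prove that there is no solution in $\R^N$ in the whole subcritical range $2p(N-m)<m(2N-\beta)$. Nothing is assumed about energy, decay, symmetry or stability, and the range is sharp. In the same range we obtain a Harnack inequality and universal pointwise bounds in arbitrary domains. The proofs combine nonlocal capacity estimates with a localized Pohozaev inequality for the $m$-Laplacian, which is derived from running minima of the solution along lines.
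\end{abstract}

\noindent{\bf Keywords:} Quasilinear Choquard equation; nonlocal terms; Liouville theorem; Harnack inequality.

\medskip
\noindent{\bf 2020 AMS MSC:} 35J92, 35B53, 35B45, 35B33

\section{Introduction and the main results}

This paper is about positive solutions of
\begin{equation}\label{main}
-\Delta_m u=(K\ast u^p)u^{p-1}\quad\mbox{ in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a domain, $N\ge2$, $m>1$, $p>0$ and $\Delta_mu={\rm div}(|\nabla u|^{m-2}\nabla u)$. The kernel has the form $K(x)=k(|x|)$, where $k\in C^1(0,\infty)$ is positive and, for some $0<\beta<N$,
\begin{equation}\label{K}
-\beta k(r)\le rk'(r)\le0\quad\mbox{ for all }r>0.
\end{equation}
Typical examples are:
\begin{itemize}
\item the Riesz kernel $K(x)=|x|^{-\beta}$;
\item the kernels $(1+|x|^2)^{-\beta/2}$ and $|x|^{-\beta}+|x|^{-\beta_1}$, $0\le\beta_1<\beta$, which are not homogeneous.
\end{itemize}
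Throughout we write
$$
V(x)=(K\ast u^p)(x)=\int_{\R^N}K(x-z)u^p(z)\,dz .
$$
A measurable function $u:\R^N\to[0,\infty)$ is a {\it positive weak solution} of \eqref{main} if
\begin{enumerate}
\item[(i)] $u\in W^{1,m}_{\rm loc}(\Omega)$ and $u>0$ a.e. in $\Omega$,
\item[(ii)] $V$ and $Vu^{p-1}$ belong to $L^1_{\rm loc}(\Omega)$,
\end{enumerate}
and
$$
\int_\Omega|\nabla u|^{m-2}\nabla u\cdot\nabla\varphi\,dx=\int_\Omega Vu^{p-1}\varphi\,dx\quad\mbox{ for all }\varphi\in C_c^\infty(\Omega).
$$
No equation is imposed outside $\Omega$; in particular $u$ may vanish there.

The subject goes back to Gidas and Spruck \cite{GS}, who proved that $-\Delta u=u^q$ has no positive solution in $\R^N$, $N\geq3$, if $1<q<(N+2)/(N-2)$. Serrin and Zou \cite{SZ} extended this to
$$
-\Delta_mu=u^q,\qquad 1<m<N,\quad m-1<q<m^*-1,\quad m^*=\frac{Nm}{N-m},
$$
and also established universal a priori bounds. For the inequality $-\Delta_mu\ge u^q$ the threshold is the smaller number $N(m-1)/(N-m)$, and it is reached by the nonlinear capacity method of Mitidieri and Pohozaev \cite{MP}.

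Equations with convolution terms come from the models of Hartree, Pekar and Choquard; see the survey \cite{MVS}. For \eqref{main} the role of the Sobolev exponent is taken by
$$
p_*=\frac{m(2N-\beta)}{2(N-m)}\quad\mbox{ if }m<N,\qquad p_*=\infty\quad\mbox{ if }m\ge N.
$$
When $m=2$ and $K$ is the Riesz kernel, Liouville theorems up to $p_*$ have been proved with the Kelvin transform and moving planes or spheres; see \cite{Le19,DLQ}. The Kelvin transform is not available for general $m$, and the known results are more restrictive. Solutions of finite energy are excluded by the Pohozaev identity, and stable solutions are studied in \cite{Le23}. For the inequality $-\Delta_mu\ge(|x|^{-\beta}\ast u^p)u^q$, optimal conditions were found by Ghergu, Karageorgis and Singh \cite{GKS}, after the work \cite{MVS13} on $m=2$. Filippucci and Ghergu \cite{FG} adapted the capacity method to parabolic inequalities of this type.

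Results on inequalities cannot reach $p_*$. Indeed, let $K(x)=|x|^{-\beta}$, $m<N$ and, for $2p>m$, put
\begin{equation}\label{theta}
\theta=\frac{N+m-\beta}{2p-m}.
\end{equation}
If $p$ is close to $p_*$ and $\varepsilon$ is small, then $\varepsilon(1+|x|^{m'})^{-\theta/m'}$, $m'=m/(m-1)$, is a supersolution of \eqref{main} in $\R^N$. To our knowledge it has been open whether the analogue of the Serrin--Zou theorem holds for \eqref{main}. Our main result shows that it does.

\begin{theorem}\label{th1}
Assume \eqref{K} and
\begin{equation}\label{sub}
0<p<p_*.
\end{equation}
Then \eqref{main} has no positive weak solution in $\Omega=\R^N$.
\end{theorem}

Condition \eqref{sub} is sharp. Let $K(x)=|x|^{-\beta}$, $N\ge3$ and $p=p_*$. For $m=2$ a multiple of $(1+|x|^2)^{-(N-2)/2}$ is a solution. For $1<m<N$ and $p_*>1$, solutions are provided by the extremals of the combined Sobolev and Hardy--Littlewood--Sobolev inequality \cite{SC}. The choice $p=m$ gives the following statement on the quasilinear Hartree equation.

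\begin{corollary}
If $0<\beta<\min\{N,2m\}$, then
$$
-\Delta_mu=(|x|^{-\beta}\ast u^m)u^{m-1}\quad\mbox{ in }\R^N
$$
has no positive weak solution.
\end{corollary}

The starting point of the proof is the device of \cite{FG}. One tests with a negative power of $u$, bounds the kernel from below on a ball, and symmetrizes by the Cauchy--Schwarz inequality, so that the nonlocal term dominates the square of a single moment of $u$ (Lemma \ref{cap}). This estimate gives the decay of $\inf_{B_R}u$, and it controls the energy wherever $u$ is not much larger than its infimum.

On the remaining set, which has small measure, we carry out the symmetrization on pairs of intervals cut by parallel lines from the superlevel sets of $u$ (Lemma \ref{lower}). The use of such pairs and of an average over directions is due to OpenAI's proof of the Lane--Emden conjecture \cite{OAI}; see also \cite{MW,Le26}. The underlying one-dimensional inequality is the familiar monotonicity of interaction energies under continuous Steiner symmetrization \cite{BLL,Br,CHVY}. The works \cite{OAI,MW,Le26} represent the solution as a linear potential, which is impossible when $m\ne2$. The new step here is Lemma \ref{upper}, a Pohozaev inequality for $\Delta_m$ that takes the place of this representation.

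All these arguments are local. They therefore also yield the other half of the Serrin--Zou theory.

\begin{theorem}\label{th2}
Assume \eqref{K} and \eqref{sub}. There is $C=C(N,m,\beta,p)$ such that every positive weak solution of \eqref{main} belongs to $C^1(\Omega)$ and, whenever $B_{2R}(x_0)\subset\Omega$, satisfies
\begin{equation}\label{harn}
\sup_{B_R(x_0)}\big(u+R|\nabla u|\big)\le C\inf_{B_R(x_0)}u,\qquad
u(x_0)^{2p-m}\le\frac{C}{R^{N+m}k(R)}.
\end{equation}
\end{theorem}

The constant does not depend on the values of $u$ outside $B_{2R}(x_0)$, although they enter the equation.

\begin{corollary}\label{cor2}
Let $K(x)=|x|^{-\beta}$, $m/2<p<p_*$, $\Omega\ne\R^N$ and $d(x)={\rm dist}(x,\partial\Omega)$. Then every positive weak solution of \eqref{main} satisfies
$$
u(x)+d(x)|\nabla u(x)|\le C(N,m,\beta,p)\,d(x)^{-\theta}\quad\mbox{ in }\Omega,
$$
with $\theta$ given by \eqref{theta}. In particular, $u=O(|x|^{-\theta})$ at an isolated singularity at the origin, and also at infinity in an exterior domain.
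\end{corollary}

\section{Proof of Theorem \ref{th1}}

We assume \eqref{K} and \eqref{sub} from now on, and ``solution'' means positive weak solution. The constants $C,c>0$ depend only on $N,m,\beta,p$ and on the parameters indicated. They never depend on $K$ or $u$. We set
$$
\A=|\nabla u|^{m-2}\nabla u,\qquad E(B)=\int_B\big(|\nabla u|^m+Vu^p\big)\,dx .
$$
Condition \eqref{K} gives
\begin{equation}\label{doub}
k(r')\le k(r)\le(r'/r)^\beta k(r')\quad\mbox{ for }0<r\le r'.
\end{equation}
If $u$ is a solution and $\mu,R>0$, then $\mu u(x_0+Rx)$ is a solution for the kernel $\mu^{m-2p}R^{N+m}K(Rx)$, which again satisfies \eqref{K}. Thus we may normalize a ball and the size of $u$ independently.

We use three known results.
\begin{enumerate}
\item[(a)] {\it Weak Harnack inequality} (\cite{Tr}, \cite[Theorem 3.59]{HKM}). There is $s_0=s_0(N,m)\in(0,1)$ such that, if $u\ge0$ and $-\Delta_mu\ge0$ in $B_R$, then
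$$
\Big(R^{-N}\int_{B_{\delta_1R}}u^{s_0}\Big)^{1/s_0}\le C(\delta_1,\delta_2)\mathop{\rm ess\,inf}_{B_{\delta_2R}}u,\qquad 0<\delta_1,\delta_2<1 .
$$
\item[(b)] {\it Regularity.} Let $u\in W^{1,m}(B)$ solve $-\Delta_mu=f$ in a ball $B$. If $f\in L^s(B)$ with $s>\max\{1,N/m\}$, then $u$ is locally bounded in terms of $\|f\|_{L^s}$ and $\|u\|_{W^{1,m}}$ \cite{Se}. If $u,f\in L^\infty(B)$, then $u\in C^1(B)$ and $\nabla u$ is locally bounded in terms of $\|u\|_{L^\infty}$ and $\|f\|_{L^\infty}$ \cite{DB,To}. If $f\in L^2(B)$, then $\A\in W^{1,2}_{\rm loc}(B)$ \cite{CM}.
\item[(c)] {\it Interpolation.} By Rellich's theorem, on a fixed ball
$\|u\|_{L^m}\le\delta\|\nabla u\|_{L^m}+C_\delta\|u\|_{L^{s_0}}$ for every $\delta>0$.
\end{enumerate}

Our first lemma upgrades the regularity of solutions.

\begin{lemma}\label{reg}
Let $u$ be a solution in $B_2$ such that
$$
u\ge1/\Lambda\ \mbox{ a.e. in }B_{5/4},\qquad\|u\|_{W^{1,m}(B_{5/4})}+\int_{B_1}V\le\Lambda .
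$$
Then $u\in C^1(\overline{B_1})$ and $u+|\nabla u|+V\le C(\Lambda)$ in $B_1$. Consequently, every solution in $\Omega$ is positive and of class $C^1$ in $\Omega$, with $V\in L^\infty_{\rm loc}(\Omega)$ and $\A\in W^{1,2}_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Here constants may depend on $\Lambda$ and on the radii. Since $V\ge c\,k(2)$ in $B_1$, we have $k(2)\le C$, so $K(x)\le C|x|^{-\beta}$ for $|x|\le3$. Let $1<r'<r\le5/4$. By \eqref{doub}, $K(x-z)\le CK(x'-z)$ for $x\in B_{r'}$, $x'\in B_1$ and $z\notin B_r$. Averaging over $x'$ gives
\begin{equation}\label{near}
V(x)\le C+C\int_{B_r}|x-z|^{-\beta}u^p(z)\,dz\quad\mbox{ in }B_{r'} .
\end{equation}

We claim that $\|u\|_{L^t(B_{9/8})}\le C_t$ for all $t<\infty$. For $m\ge N$ this is Sobolev's embedding. For $m<N$, use \eqref{sub} to fix $\gamma_0>0$ with
$$
\max\{m,p\}+\gamma_0\le m^*,\qquad 2p+\gamma_0<(2-\beta/N)m^* .
$$
Suppose that $\|u\|_{L^t(B_r)}\le C$ for some $t\ge m^*$, as is true for $t=m^*$ and $r=5/4$. Put $\gamma=t-m^*+\gamma_0$. Then $\max\{m,p\}+\gamma\le t$ and $2p+\gamma<(2-\beta/N)t$. Hence \eqref{near} and Young's inequality for convolutions give
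$$
\int_{B_{r'}}\big(u^{m+\gamma}+Vu^{p+\gamma}\big)\le C .
$$
Test the equation with $u\min\{u,n\}^\gamma\zeta^m$, where $\zeta$ is a cut-off function in $B_{r'}$. This is allowed by truncation and monotone convergence. Letting $n\to\infty$ we get $\int u^\gamma|\nabla u|^m\zeta^m\le C$. By Sobolev's inequality, $u$ is bounded in $L^{t'}$ on a smaller ball, where $t'=m^*(1+\gamma/m)\ge t+\gamma_0$. The claim follows after finitely many steps.

Now \eqref{near} gives $V\le C$ in $B_{10/9}$. Since $u\ge1/\Lambda$, the function $Vu^{p-1}$ is bounded in every $L^s(B_{10/9})$, and (b) yields the estimate. By (a), any solution satisfies the hypotheses, after rescaling, on each small ball for some $\Lambda$. The last assertion then follows from (b).
\end{proof}

The next lemma is the nonlocal capacity estimate, obtained by the argument of \cite{FG}.

\begin{lemma}\label{cap}
If $u$ is a solution in $B_{2R}$, then
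\begin{equation}\label{cap1}
\int_{B_R}\big(|\nabla u|^m+Vu^p\big)u^{-m}\,dx\le CR^{N-m}
\end{equation}
and
\begin{equation}\label{cap2}
R^{N+m}k(R)\Big(\inf_{B_R}u\Big)^{2p-m}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(B_{2R})$, with $\zeta=1$ in $B_R$ and $|\nabla\zeta|\le C/R$. The test function $u^{1-m}\zeta^m$ gives
$$
\int Vu^{p-m}\zeta^m+(m-1)\int\frac{|\nabla u|^m}{u^m}\zeta^m\le m\int\Big(\frac{|\nabla u|\zeta}{u}\Big)^{m-1}|\nabla\zeta| ,
$$
and \eqref{cap1} follows from Young's inequality. In $B_R$ we have $V\ge k(2R)\int_{B_R}u^p$. By the Cauchy--Schwarz inequality,
$$
k(2R)\Big(\int_{B_R}u^{p-m/2}\Big)^2\le k(2R)\int_{B_R}u^p\int_{B_R}u^{p-m}\le\int_{B_R}Vu^{p-m}\le CR^{N-m}.
$$
Finally, $\int_{B_R}u^{p-m/2}\ge cR^N(\inf_{B_R}u)^{p-m/2}$. This is clear if $2p\ge m$, and it follows from Jensen's inequality and (a) if $2p<m$. With \eqref{doub} we obtain \eqref{cap2}.
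\end{proof}

We now describe the main test function. Let $u$ be a solution in $B_8$. Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ in $B_1$, and let $0<\ell<1/16$. For $e\in\mathbb S^{N-1}$ and $x\in B_3$ define
$$
\lambda_e(x)=\max\big\{r\in[0,\ell]:\ u(x-se)\ge u(x)\mbox{ for all }0\le s\le r\big\},
$$
$$
Z_e=\{x\in B_3:\lambda_e(x)=\ell\},\qquad
\varphi_e(x)=(\partial_eu(x))_-\int_0^{\lambda_e(x)}\psi(x-se)\,ds,
$$
where $a_-=\max\{-a,0\}$. The next two lemmas bound
$$
P_e=\int_{B_3}Vu^{p-1}\varphi_e\,dx
$$
from above and from below. We denote by $de$ the uniform probability measure on $\mathbb S^{N-1}$. For orientation, if $u$ is radially decreasing and the cut-offs $\psi,\ell$ are removed, then $\int\varphi_e\,de$ is the Pohozaev multiplier $-x\cdot\nabla u/N$.

For fixed $e$ write $x=(\tau,y)$, with $\tau=x\cdot e$ and $y\in e^\perp$. Let $\mathcal I(y,t)$ be the family of segments $I=(a_I,b_I)\times\{y\}\subset B_4$ such that
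$$
|I|<\ell,\qquad u>t\mbox{ in }I,\qquad u=t\mbox{ at both ends of }I .
$$
We also write $a_I,b_I$ for the end points in $\R^N$. On each chord of $B_4$ parallel to $e$, almost every $t$ is a regular value of $u$, and the area formula gives
\begin{equation}\label{area}
\int g\,|\partial_eu|\,d\tau=\int_0^\infty\sum_{\tau:\,u(\tau,y)=t}g(\tau)\,dt
\end{equation}
for Borel functions $g\ge0$. Let $t$ be a regular value. Then the points of $B_3\setminus Z_e$ on the chord with $u=t$ and $\partial_eu<0$ are exactly the points $b_I\in B_3$, $I\in\mathcal I(y,t)$. Moreover $\lambda_e(b_I)=|I|$ at these points.

\begin{lemma}\label{upper}
For every $e\in\mathbb S^{N-1}$,
$$
P_e\le\int\psi\Big(\frac{|\nabla u|^m}m-2|\nabla u|^{m-2}(\partial_eu)_-^2\Big)dx+C\ell\int_{B_3}|\nabla u|^m\,dx+2\int_{Z_e}|\nabla u|^m\,dx .
$$
\end{lemma}

\begin{proof}
Write $\A=(\A_1,\A')$ in the coordinates $(\tau,y)$. Put $G(\xi)=|\xi|^m/m$ and $H=|\A|^{m'}/m'$. Young's inequality reads
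\begin{equation}\label{young}
H\ge\A\cdot\xi-G(\xi)\quad\mbox{ for all }\xi\in\R^N,\quad\mbox{ with equality for }\xi=\nabla u .
\end{equation}

{\it Step 1: an identity for the running minimum.} Fix $a\in(-2,2)$. Set $a'=a+\ell$, $\psi_a(y)=\psi(a,y)$ and
$$
\Sigma=(a,a')\times\{y:(a,y)\in B_2\}\subset B_3,\qquad M(\tau,y)=\min_{a\le s\le\tau}u(s,y).
$$
The function $M$ is Lipschitz and $M\le u$. Equality holds at $(\tau,y)$ if and only if $\lambda_e(\tau,y)\ge\tau-a$. Also $\partial_\tau M=-(\partial_eu)_-{\bf 1}_{\{M=u\}}$ a.e. We have
$$
\begin{aligned}
\int_\Sigma\psi_a\big({\rm div}_y\A'\,\partial_\tau M&-\partial_\tau\A'\cdot\nabla_yM\big)\,dx\\
&=-\int\psi_a\big[\A'\cdot\nabla_yM\big]_{\tau=a}^{\tau=a'}dy-\int_\Sigma\nabla\psi_a\cdot\A'\,\partial_\tau M\,dx .
\end{aligned}
$$
For smooth $\A'$ this follows by integrating by parts in $\tau$ and $y$. It extends to our $\A'\in C\cap W^{1,2}_{\rm loc}$ by mollification. Since $-{\rm div}\,\A=Vu^{p-1}$ a.e., we deduce
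\begin{equation}\label{slab}
\int_\Sigma\psi_aVu^{p-1}(\partial_eu)_-{\bf 1}_{\{\lambda_e\ge\tau-a\}}\,dx\le\int\psi_a\Theta\,dy+C\int_\Sigma|\nabla u|^m\,dx,
\end{equation}
where
$$
\Theta(y)=\int_a^{a'}\partial_\tau\A\cdot\nabla M\,d\tau-\big[\A'\cdot\nabla_yM\big]_{\tau=a}^{\tau=a'} .
$$

{\it Step 2: an inequality on each line.} For a.e. $y$, the function $\A(\cdot,y)$ is absolutely continuous, $M$ is differentiable at $(\tau,y)$ for a.e. $\tau$, and $M(a',\cdot)$ is differentiable at $y$. Fix such a $y$ and omit it from the notation. We claim that
\begin{equation}\label{line}
\Theta\le G(\nabla u(a))-|\nabla u(a)|^{m-2}(\partial_eu(a))_-^2-\Gamma(a)+\big(|\nabla u|^m{\bf 1}_{Z_e}\big)(a').
\end{equation}
Here $\Gamma(a)=|\A_1(b)|\,\partial_eu(a)$ if $\partial_eu(a)>0$ and $u$ first returns to the value $u(a)$ at a point $b\in(a,a']$. In all other cases $\Gamma(a)=0$.

Let $\mathcal C=\{\tau\in[a,a']:M(\tau)=u(\tau)\}$ and $s_*=\max\mathcal C$. Put
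$$
\xi_s=(0,\nabla_yu(s)),\qquad h(\tau,\xi)=H(\tau)-\A(\tau)\cdot\xi .
$$
By \eqref{young},
\begin{equation}\label{hh}
h(\tau,\xi)\ge-G(\xi),\qquad h(s,\xi_s)=\A_1(s)\partial_eu(s)-G(\nabla u(s)).
\end{equation}
On $\mathcal C$ the function $u$ touches $M$ from above, so $\nabla M=\nabla u$ a.e. there. On a component of $[a,a']\setminus\mathcal C$ with left end $s$, the function $(\tau,y')\mapsto u(s,y')$ touches $M$ from above, so $\nabla M=\xi_s$ a.e. there. In the same way $\nabla_yM(a')=\nabla_yu(s_*)$. Since $\partial_\tau H=\partial_\tau\A\cdot\nabla u$, we find
\begin{equation}\label{gaps}
\Theta=h(s_*,\xi_{s_*})-h(a,\xi_a)-\sum_{(s,b)}\big[h(b,\xi_s)-h(s,\xi_s)\big],
\end{equation}
where the sum runs over the components $(s,b)$ of $[a,s_*]\setminus\mathcal C$.

If $s_*=a$, then $\Theta=0$, $\partial_eu(a)\ge0$ and $\Gamma(a)=0$, so \eqref{line} holds. Let $s_*>a$. If $s_*<a'$, then $s_*$ is an interior minimum point of $u$ on $[a,a']$. Thus $\partial_eu(s_*)=0$ and $h(s_*,\xi_{s_*})\le0$. If $s_*=a'$, then $(a',y)\in Z_e$ and $h(s_*,\xi_{s_*})\le|\nabla u(a')|^m$. In both cases the first term in \eqref{gaps} is bounded by the last term in \eqref{line}.

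A bracket in \eqref{gaps} is nonnegative whenever $\partial_eu(s)=0$. Indeed, then $\xi_s=\nabla u(s)$, and by \eqref{hh} the bracket equals $h(b,\xi_s)+G(\xi_s)\ge0$. This applies to every component with $s>a$, because $s$ is then an interior minimum point of $u$ on $[a,b]$. If $\partial_eu(a)\le0$, it applies to all components, and \eqref{line} follows from the formula for $h(a,\xi_a)$ in \eqref{hh}.

If $\partial_eu(a)>0$, there is a component $(a,b)$, and $\A_1(b)\le0$. Its contribution to \eqref{gaps}, added to $-h(a,\xi_a)$, equals $-h(b,\xi_a)$. Apply \eqref{young} at $b$ to the reflected gradient $\xi=(-\partial_eu(a),\nabla_yu(a))$. This gives
$$
-h(b,\xi_a)\le G(\nabla u(a))-|\A_1(b)|\,\partial_eu(a),
$$
and \eqref{line} is proved.

{\it Step 3: integration in $a$.} Insert \eqref{line} in \eqref{slab} and integrate over $a$. The left-hand side becomes $P_e$, and we obtain
$$
P_e\le\int\psi\Big(G(\nabla u)-|\nabla u|^{m-2}(\partial_eu)_-^2-\Gamma\Big)dx+\int_{Z_e}|\nabla u|^m+C\ell\int_{B_3}|\nabla u|^m .
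$$
We use \eqref{area} first at the left ends and then at the right ends of the segments. As $\psi(a_I)\ge\psi(b_I)-C\ell$, we get
$$
\begin{aligned}
\int\psi\,\Gamma\,dx&\ge\int_{e^\perp}\int_0^\infty\sum_{I\in\mathcal I(y,t)}\psi(a_I)|\A_1(b_I)|\,dt\,dy\\
&\ge\int_{B_3\setminus Z_e}(\psi-C\ell)|\nabla u|^{m-2}(\partial_eu)_-^2\,dx .
\end{aligned}
$$
Adding the integral over $Z_e$ costs at most $\int_{Z_e}|\nabla u|^m$, and the lemma follows.
\end{proof}

For the lower bound, define a measure $\nu$ on segments by
$$
\int f(I)\,d\nu(I)=\int_{e^\perp}\int_0^\infty\sum_{I\in\mathcal I(y,t)}f(I)\,pt^{p-1}dt\,dy .
$$
The part of $u^p$ carried by these segments is
$$
w_e(x)=\int_0^\infty{\bf 1}\big\{x\in I\mbox{ for some }I\in\mathcal I(y,t)\big\}\,pt^{p-1}dt .
$$
Thus $0\le w_e\le u^p$ and $\int gw_e\,dx=\int\big(\int_Ig\big)d\nu(I)$.

\begin{lemma}\label{lower}
We have
$$
\int P_e\,de\ge\frac{2N-\beta}{2Np}\int\psi Vu^p\,dx-C\sqrt\ell\,E(B_3)-C\int\!\!\int_{B_3}V(u^p-w_e)\,dx\,de .
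$$
\end{lemma}

\begin{proof}
By \eqref{area}, applied to the directions $e$ and $-e$,
\begin{equation}\label{ends}
p(P_e+P_{-e})\ge\int\Big(\int_I\psi\Big)\big(V(a_I)+V(b_I)\big)\,d\nu(I).
\end{equation}
Let $\rho=\sqrt\ell$ and split $K=K_1+K_2$, where $K_2=\min\{K,k(\rho)\}$. Both parts are nonnegative, radial and nonincreasing, and $K_1$ vanishes outside $B_\rho$. We have $V\ge K_1\ast w_e+V_2$ with $V_2=K_2\ast u^p$.

By \eqref{K}, $|\nabla\log K_2|\le\beta/\rho$. Hence $V_2(x')\ge(1-\beta\rho)V_2(x)$ if $|x-x'|\le\ell$. So the contribution of $V_2$ to the right-hand side of \eqref{ends} is at least
\begin{equation}\label{far}
2(1-\beta\rho)\int\psi V_2w_e\ge2\int\psi V_2u^p-C\rho E(B_3)-2\int_{B_3}V(u^p-w_e).
\end{equation}

For two segments $I,J$ set
$$
\Phi(I,J)=|I|\int_J\big(K_1(a_I-z)+K_1(b_I-z)\big)\,dz,\qquad\psi_{IJ}=\inf_{I\cup J}\psi .
$$
Since $\Phi\ge0$ and $\psi_{IJ}$ is symmetric, the contribution of $K_1\ast w_e$ is at least
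\begin{equation}\label{sym}
\iint\psi_{IJ}\,\frac{\Phi(I,J)+\Phi(J,I)}2\,d\nu(I)\,d\nu(J).
\end{equation}
Let $I,J$ lie on the lines given by $y\ne y'$, and let $c_I,c_J\in\R$ be the $\tau$-coordinates of their midpoints. The function $\kappa(s)=K_1(s,y-y')$ is even, Lipschitz and nonincreasing in $|s|$. We use the identity
$$
\frac{|I|}2\big(f(a_I)+f(b_I)\big)=\int_I\big(f+(\tau-c_I)f'\big)\,d\tau
$$
on $I$ and its analogue on $J$. They give
$$
\begin{aligned}
\frac{\Phi(I,J)+\Phi(J,I)}2={}&\int_I\!\int_J\big(2\kappa(\tau-\tau')+(\tau-\tau')\kappa'(\tau-\tau')\big)\,d\tau'd\tau\\
&-(c_I-c_J)\int_I\!\int_J\kappa'(\tau-\tau')\,d\tau'd\tau .
\end{aligned}
$$
The last line is nonnegative. To see this, put $D=c_I-c_J$. The image of $d\tau\,d\tau'$ on $I\times J$ under $\tau-\tau'$ has density $\omega(s-D)$, where $\omega$ is even and nonincreasing in $|s|$. Therefore
$$
D\int_I\!\int_J\kappa'(\tau-\tau')\,d\tau'd\tau=\int_0^\infty\kappa'(s)\,D\big(\omega(s-D)-\omega(s+D)\big)\,ds\le0 .
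$$
It follows that \eqref{sym} is at least $\iint\psi_{IJ}\big(\int_I\int_JQ_e(x-z)\big)d\nu(I)\,d\nu(J)$, where
$$
Q_e(x)=2K_1(x)+(x\cdot e)\,\partial_eK_1(x),\qquad|Q_e|\le(2+\beta)K{\bf 1}_{B_\rho}.
$$
If $x\in I$, $z\in J$ and $|x-z|\le\rho$, then $0\le\psi(x)-\psi_{IJ}\le C\rho{\bf 1}_{B_2}(x)$. Replacing $\psi_{IJ}$ by $\psi(x)$ therefore costs at most $C\rho E(B_3)$, and leaves the integral $\iint\psi(x)Q_e(x-z)w_e(x)w_e(z)\,dx\,dz$. We then replace both factors $w_e$ by $u^p$, using the symmetry of $K$. This shows that \eqref{sym} is at least
\begin{equation}\label{nearpart}
\iint\psi(x)Q_e(x-z)u^p(x)u^p(z)\,dx\,dz-C\rho E(B_3)-C\int_{B_3}V(u^p-w_e).
\end{equation}
Finally, \eqref{K} gives
$$
\int Q_e(x)\,de=2K_1(x)+\frac1N\,x\cdot\nabla K_1(x)\ge2K_1(x)-\frac\beta NK(x)\quad\mbox{ a.e.}
$$
Adding \eqref{far} and \eqref{nearpart} and averaging \eqref{ends} over $e$ completes the proof.
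\end{proof}

Together with the capacity estimate, these two bounds control the energy.

\begin{lemma}\label{energy}
If $u$ is a solution in $B_{2R}$, then
$$
E(B_{5R/4})\le CR^{N-m}\Big(\inf_{B_R}u\Big)^m .
$$
\end{lemma}

\begin{proof}
{\it Step 1.} We show that, for each $\varepsilon>0$, every solution in $B_8$ satisfies
\begin{equation}\label{eps}
E(B_1)\le\varepsilon E(B_4)+C_\varepsilon\Big(\inf_{B_4}u\Big)^m .
\end{equation}
We may assume $\inf_{B_4}u=1$. By (a), $\int_{B_4}u^{s_0}\le C$. So there is $L=L(\ell)$, independent of $u$ and $K$, with
$$
2\,|B_4\cap\{u\ge L\}|\le\ell\,|B_{\ell/2}| .
$$
By polar coordinates, for each $x\in B_3$ we then have
\begin{equation}\label{dir}
\int{\bf 1}\big\{u\ge L\mbox{ on }[x,x+\tfrac\ell2e]\mbox{ or on }[x,x-\tfrac\ell2e]\big\}\,de\le\ell .
\end{equation}
If $u(x)\ge L$ and $x\in Z_e$, then $e$ is one of the directions counted in \eqref{dir}. Hence, by \eqref{cap1},
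$$
\int\!\!\int_{Z_e}|\nabla u|^m\,dx\,de\le\ell E(B_4)+L^m\int_{B_4}\frac{|\nabla u|^m}{u^m}\,dx\le\ell E(B_4)+C_\ell .
$$
Since $\int(\xi\cdot e)_-^2\,de=|\xi|^2/(2N)$, Lemma \ref{upper} yields
\begin{equation}\label{A}
\int P_e\,de\le\frac{N-m}{Nm}\int\psi|\nabla u|^m+C\ell E(B_4)+C_\ell .
\end{equation}

If $L\le t<u(x)$ and $x\in B_3$ lies in no segment of $\mathcal I(y,t)$, then $e$ is again counted in \eqref{dir}. Therefore, in $B_3$,
$$
\int(u^p-w_e)\,de\le\min\{u,L\}^p+\ell u^p\le2\ell u^p+C_\ell u^{p-m}.
$$
The last inequality is checked separately for $u\le L\ell^{-1/p}$ and for $u>L\ell^{-1/p}$. Lemma \ref{lower} and \eqref{cap1} now give
\begin{equation}\label{B}
\int P_e\,de\ge\frac{2N-\beta}{2Np}\int\psi Vu^p-C\sqrt\ell\,E(B_4)-C_\ell .
\end{equation}
Testing the equation with $\psi u$, and using Young's inequality and (c), we also have
\begin{equation}\label{C}
\Big|\int\psi Vu^p-\int\psi|\nabla u|^m\Big|\le C\int_{B_2}u|\nabla u|^{m-1}\le\ell E(B_4)+C_\ell .
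\end{equation}
Condition \eqref{sub} says exactly that
$$
\frac{2N-\beta}{2Np}>\frac{N-m}{Nm}.
$$
Thus \eqref{A}, \eqref{B} and \eqref{C} imply $E(B_1)\le C\sqrt\ell\,E(B_4)+C_\ell$. Taking $\ell$ small we obtain \eqref{eps}.

{\it Step 2.} We remove the term $\varepsilon E(B_4)$ by a standard covering argument, as in \cite{Si}. Let $u$ be a solution in $B_{2R}$, normalized so that $R=1$ and $\inf_{B_1}u=1$. By (a), $\int_{B_{3/2}}u^{s_0}\le C$. Hence $\inf u\le Cr^{-N/s_0}$ on every ball of radius $r$ contained in $B_{3/2}$. Put $\sigma=m+mN/s_0$ and
$$
S=\sup\big\{r^\sigma E(B_r(x)):\ B_{8r}(x)\subset B_{3/2}\big\},
$$
which is finite by Lemma \ref{reg}. Cover a ball $B_r(x)$ from this family by $n=n(N)$ balls $B_{r/8}(x_j)$ with $x_j\in B_r(x)$. The balls $B_{r/2}(x_j)$ belong to the family, and the rescaled form of \eqref{eps} gives
$$
E(B_{r/8}(x_j))\le\varepsilon E(B_{r/2}(x_j))+C_\varepsilon r^{-\sigma}\le(2^\sigma\varepsilon S+C_\varepsilon)\,r^{-\sigma}.
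$$
So $S\le n(2^\sigma\varepsilon S+C_\varepsilon)$, and a small $\varepsilon$ gives $S\le C$. Covering $B_{5/4}$ by balls of radius $1/32$, we conclude that $E(B_{5/4})\le C$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th1}.} Suppose that $u$ is a solution in $\R^N$. By \eqref{cap2} and \eqref{doub},
$$
\Big(\inf_{B_R}u\Big)^{2p-m}\le\frac C{k(1)}\,R^{-(N+m-\beta)}\quad\mbox{ for all }R\ge1 .
$$
If $2p\le m$, the left-hand side is at least $u(0)^{2p-m}>0$, and letting $R\to\infty$ gives a contradiction. If $2p>m$, Lemma \ref{energy} yields
$$
E(B_R)\le C\,k(1)^{-m/(2p-m)}R^{N-m-m\theta},
$$
with $\theta$ as in \eqref{theta}. The inequality $m\theta>N-m$ is equivalent to \eqref{sub}. Hence $E(B_R)\to0$ as $R\to\infty$, which is impossible because $Vu^p>0$. \qed

\section{Proof of Theorem \ref{th2}}

The $C^1$ regularity is contained in Lemma \ref{reg}. To prove the first estimate in \eqref{harn}, we may assume that $x_0=0$, $R=1$ and $\inf_{B_1}u=1$. Applying (a) twice, we get
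$$
\int_{B_{5/4}}u^{s_0}\le C,\qquad\inf_{B_{5/4}}u\ge c\Big(\int_{B_1}u^{s_0}\Big)^{1/s_0}\ge c .
$$
Lemma \ref{energy} gives $E(B_{5/4})\le C$. By (c), and since $u\ge1$ in $B_1$,
$$
\|u\|_{W^{1,m}(B_{5/4})}\le C,\qquad\int_{B_1}V\le\int_{B_1}Vu^p\le C .
$$
Lemma \ref{reg} therefore applies with $\Lambda$ depending only on $N,m,\beta,p$. It gives $u+|\nabla u|\le C$ in $B_1$, which is the first estimate in \eqref{harn}. In particular $u(x_0)$ is comparable to $\inf_{B_R(x_0)}u$, so the second estimate follows from \eqref{cap2}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.} Apply \eqref{harn} with $x_0=x$, $R=d(x)/2$ and $k(R)=R^{-\beta}$. \qed

\end{document}
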